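# Recognizing and realizing level-$k$ metrics: a linear kernel and an $O(k)$-point condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a finite metric $d$ and an integer $k$, we ask whether $d$ is realized by shortest paths in an edge-weighted graph, possibly with auxiliary vertices, of reticulation number or level at most $k$. We give a kernel with at most $36k$ points for the first question and solve both in time $2^{O(k^2)}\cdot\mathrm{poly}$. For metrics of level at most $k$, we find a realization of minimum total length in time $2^{O(k^4\log k)}\cdot\mathrm{poly}$. This answers the recognition and optimal realization questions of Hayamizu, Huber, Moulton and Murakami, who solved the case $k=1$. We also extend the four-point theorem for trees to every $k$: a metric has reticulation number (or level) at most $k$ if and only if all its restrictions to $O(k)$ points do. Linear growth in $k$ is necessary.

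## 1. Introduction

Many methods in phylogenetics start from the pairwise distances between a set $X$ of species and look for a graph that explains them. A *realization* of a metric $d$ on $X$ is an edge-weighted graph containing $X$ in which the shortest-path distances between points of $X$ are given by $d$ [12]. Its other vertices stand for unobserved ancestors or, in network tomography, for unobserved routers [4]. When no tree fits the data, one wants a realization that is close to a tree. There are two standard measures of closeness. The *reticulation number* is the number of independent cycles, and the *level* is the largest reticulation number of a biconnected component.

The case of trees is classical. A metric is realized by a tree if and only if each of its four-point restrictions is [3, 20, 23]. The problem of finding an *optimal* realization, that is, one of minimum total length, also has a long history [6, 12, 18]. It is easy for tree metrics and NP-hard in general [2, 22].

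Realizations with one cycle were studied by Simões-Pereira [21]. For level 1, Hayamizu, Huber, Moulton and Murakami [13] gave a cubic-time algorithm that recognizes these *cactus metrics* and finds their optimal realizations. For higher levels, there are results on whether a network is determined by its distances [14, 17].

This leaves the algorithmic questions for level $k\ge2$, which were raised at the end of [13]. Can such metrics be recognized in polynomial time, and can an optimal realization be found in polynomial time? To our knowledge, both were open even for $k=2$. One difficulty is that optimal realizations are no longer unique, and there may be infinitely many of them. Another is that the second question minimizes over all realizations, whatever their level.

We answer both questions positively for every $k$, with algorithms whose polynomial degree does not depend on $k$ (Theorems 2 and 3). They rest on a kernel with at most $36k$ points (Theorem 1). The kernel also leads to a generalization of the four-point theorem (Theorem 4). To verify that the reticulation number is at most $k$, it suffices to inspect sets of at most $36(k+1)$ points. For the level, $72(k+5)$ points suffice. In both cases $2k+4$ points can be necessary, and both parameters are NP-hard to compute (Theorem 5).

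Our approach comes from the kernelizations of van Iersel, Kelk and Scornavacca [15] for the hybridization number of many nonbinary trees, which build on [1, 16, 19]. Their idea is to argue about the unknown solution network itself. Once pendant parts are removed, this network is a subdivision of a *generator* with $O(k)$ *sides*. A crowded side is visible in the input as a *chain*. A chain can be cut down to a few representatives, because any solution of the smaller instance offers a place to put the other leaves back.

We carry this idea over from trees to distances. In [15], the place for the deleted leaves is found by a pigeonhole argument on the sides. Here it is found by a metric inequality (Lemma 2), so six representatives per chain are enough and total length is preserved too. We also use two classical operations on metrics, namely removing pendant lengths and splitting at cut points [7, 12, 18]. We prove the properties of these operations that we need.

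## 2. Preliminaries

Let $X$ be a finite set and $n=|X|$. Intermediate steps may put distinct points at distance zero, so $d$ denotes a pseudometric unless we call it a metric. In algorithmic statements $d$ is rational, and $\mathrm{poly}$ denotes a fixed polynomial in the input size. We write $Y+x$ and $Y-x$ for adding and removing a point.

A *network* $H=(V,E)$ is a finite connected undirected graph with positive edge lengths. Loops and parallel edges are allowed. We regard edges as line segments and subdivide them when convenient, so the distance $d_H$ is defined between any two points of $H$. The reticulation number of $H$ is $r(H)=|E|-|V|+1$. Its level $\operatorname{lev}(H)$ is the largest reticulation number of a block, and $\operatorname{len}(H)$ is its total length.

A *realization* of $d$ is a network $H$ with a placement of $X$ at points of $H$ such that $d_H=d$ on $X$. We write $r(d)$, $\operatorname{lev}(d)$ and $\operatorname{len}(d)$ for the infima over all realizations. For $Y\subseteq X$, the notation $r(Y)$ and $\operatorname{lev}(Y)$ refers to the restriction of $d$ to $Y$.

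**Problem:** Reticulation Realization (respectively, Level Realization)
**Instance:** A metric $d$ on $X$ and an integer $k\ge1$.
**Question:** Is $r(d)\le k$ (respectively, $\operatorname{lev}(d)\le k$)?

**Observation 1.** *Passing to a connected subgraph or contracting a connected subgraph does not increase $r$, $\operatorname{lev}$ or $\operatorname{len}$. Restricting $d$ to a subset does not increase them either.*

The *four-point theorem* [3, 20, 23] states that $r(d)=0$ if and only if, for all $w,x,y,z\in X$, the largest of the sums $d(w,x)+d(y,z)$, $d(w,y)+d(x,z)$ and $d(w,z)+d(x,y)$ occurs at least twice.

Now let $d$ be a metric. A point $y$ is *between* $x$ and $z$ if $y\notin\{x,z\}$ and $d(x,y)+d(y,z)=d(x,z)$. A point is *extreme* if it is not between any two points.

The *skeleton* of $d$ is the graph on $X$ with an edge $xz$, of length $d(x,z)$, whenever $x\neq z$ and no point is between $x$ and $z$. By induction on the distance, the skeleton realizes $d$ [12]. A realization is *lean* if it is a union of shortest paths $P_{xz}$, one for each skeleton edge $xz$. Choosing such paths in any realization gives the following.

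**Observation 2.** *Every realization of a metric on at least two points contains a lean realization.*

## 3. A linear kernel for bounded reticulation number

We use two reductions. The first shortens and then removes pendant parts.

**Definition 1.** For $n\ge 2$ and $x\in X$, let
$$\pi(x)=\tfrac12\min_{y,z\in X-x}\bigl(d(x,y)+d(x,z)-d(y,z)\bigr),$$
where $y=z$ is allowed. For $0\le\alpha\le\pi(x)$, *trimming $x$ by $\alpha$* means subtracting $\alpha$ from $d(x,y)$ for every $y\neq x$.

The second reduction thins out chains.

**Definition 2.** A *chain* of a metric is a sequence $(c_0,\dots,c_p)$ of distinct points such that

1. $d(c_0,c_p)=\sum_{i=1}^p d(c_{i-1},c_i)$, and
2. for $0<i<p$, the point $c_i$ has no skeleton neighbours other than $c_{i-1}$ and $c_{i+1}$.

A point is *redundant* if it is the point $c_2$ of a chain with $p\ge4$ and $d(c_1,c_3)<d(c_3,c_p)$.

Distances within a chain are those of points on a line. Reversals and consecutive subsequences of chains are chains. A skeleton path can leave a chain only through its ends. Hence, for $u$ outside the chain and $0<i<p$,
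$$d(u,c_i)=\min\{d(u,c_0)+d(c_0,c_i),\ d(u,c_p)+d(c_p,c_i)\}.\tag{1}$$

> **Algorithm 1: Kernelization**
>
> 1. If $|X|=1$, stop.
> 2. **Subtree reduction.** For each $x\in X$ in turn, trim $x$ by the current value of $\pi(x)$. If two points are now at distance zero, delete one of them and return to Line 1.
> 3. **Chain reduction.** If there is a redundant point, delete it and return to Line 1. Otherwise stop.

Deleting one of two points at distance zero is clearly harmless. The next two lemmas deal with the other operations.

**Lemma 1.** *If $d'$ is obtained by trimming $x$ by $\alpha$, then $d'$ is a pseudometric with $r(d')=r(d)$, $\operatorname{lev}(d')=\operatorname{lev}(d)$ and $\operatorname{len}(d')=\operatorname{len}(d)-\alpha$.*

*Proof.* Let $H$ realize $d$. Every $y\ne x$ has $d(x,y)\ge\alpha$. The closed ball of radius $\alpha$ around $x$ is therefore a connected subgraph of length at least $\alpha$. Contract it, and place $x$ at the new vertex. The distance from $x$ to $y$ becomes $d(x,y)-\alpha$. The distance between $y,z\neq x$ becomes
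$$\min\{d(y,z),\ d(x,y)+d(x,z)-2\alpha\}=d(y,z).$$
So the contracted network realizes $d'$.

Conversely, in a realization of $d'$ we can move $x$ to the end of a new pendant edge of length $\alpha$, which gives a realization of $d$. Now apply Observation 1. ∎

The following lemma is the central one. Shortest paths in a realization may overlap in complicated ways. We show that the path across the gap left by a redundant point has no such overlaps.

**Lemma 2.** *Let $y$ be a redundant point of a metric $d$. Every lean realization $H$ of $X-y$ becomes a realization of $X$ when $y$ is placed at a suitable point of $H$. Consequently, deleting $y$ changes none of $r$, $\operatorname{lev}$ and $\operatorname{len}$.*

*Proof.* Let $(c_0,\dots,c_p)$ show that $y=c_2$ is redundant. Put $a=c_1$, $b=c_3$ and $\delta=d(a,b)$, so that $\delta<d(b,c_p)$.

No chain point other than $y$ is between $a$ and $b$. By (1), every $u$ outside the chain has $d(u,b)>\delta$. Hence $ab$ is a skeleton edge of $X-y$.

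**Claim.** *No interior point of $P_{ab}$ lies on the path $P_{uv}$ of another skeleton edge $uv$ of $X-y$.*

Suppose that $h$ is such a point. Call $w\in X-y$ *aligned* if $|d(w,a)-d(w,b)|=\delta$. All chain points in $X-y$ are aligned.

We first show that an aligned end of $uv$ must be $a$ or $b$. Suppose that $d(u,a)=d(u,b)+\delta$. Then
$$d_H(u,h)\ge d(u,a)-d_H(a,h)=d(u,b)+d_H(b,h),$$
and so
$$d(u,v)=d_H(u,h)+d_H(h,v)\ge d(u,b)+d_H(b,h)+d_H(h,v).$$
The right-hand side exceeds $d(u,b)$, so $v\ne b$. It is also at least $d(u,b)+d(b,v)$. Since $b$ is not between $u$ and $v$, it follows that $u=b$. In the same way, $d(u,b)=d(u,a)+\delta$ implies $u=a$.

As $uv\neq ab$, one end, say $v$, is not aligned, and thus lies outside the chain. By (1), one of $c_0,c_p$ is between $v$ and $a$, and one of them is between $v$ and $b$. Hence $u\notin\{a,b\}$, and $u$ is not aligned either.

Apply (1) to $d(u,b)$. If the minimum were attained through $c_0$, then $d(u,b)\ge d(u,a)+\delta$ and $u$ would be aligned. So it is attained through $c_p$, and the same holds for $v$. Therefore
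$$d(u,v)\ \ge\ d(u,b)+d(v,b)-2d_H(b,h)\ \ge\ d(u,c_p)+d(v,c_p)+2d(c_p,b)-2\delta\ >\ d(u,v).$$
This contradiction proves the claim.

Place $y$ on $P_{ab}$ at distance $d(a,y)$ from $a$. By the claim, every path from $y$ to a point $u\in X-y$ passes through $a$ or $b$. Thus
$$d_H(y,u)=\min\{d(y,a)+d(a,u),\ d(y,b)+d(b,u)\}.$$
This equals $d(y,u)$, because $y$ has no other skeleton neighbours. The last statement of the lemma follows from Observations 1 and 2. ∎

Call a metric *reduced* if it has neither extreme nor redundant points.

**Lemma 3.** *After the trimming pass in Line 2, either two points are at distance zero or no point is extreme. Algorithm 1 runs in polynomial time and returns a single point or a reduced metric.*

*Proof.* Once $x$ has been trimmed we have $\pi(x)=0$, and trimming another point does not increase any of the expressions defining $\pi(x)$. In a metric, $\pi(x)=0$ means that $x$ is not extreme. This proves the first statement and the description of the output.

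A chain with $p\ge 2$ is a skeleton path whose interior vertices have degree two. It is thus determined by $c_0$, $c_1$ and $p$, so all chains can be examined in polynomial time. There are at most $n$ rounds and $n^2$ trimmings. Each trimming at most doubles the common denominator of the distances, so all numbers have polynomial size. ∎

We now count points along the sides of a generator. Extreme points are allowed in the statement for use in Section 6.

**Lemma 4.** *Let $d$ be a metric with $n\ge2$, with $r(d)\le k$ and with at most $e$ extreme points. Put $s=\max\{1,\,3k+2e-3\}$. Then*

*(a) at most $4s$ points have skeleton degree greater than two;*

*(b) at most $12s$ points are not redundant.*

*Proof.* Take a lean realization $H$ with $r(H)\le k$. Each leaf of $H$ is an extreme point of $X$. If $H$ is a cycle, regard it as one closed side. Otherwise, suppress all vertices of degree two. The resulting multigraph $(V,E)$ is the generator, and its edges, viewed as paths of $H$, are the sides. From $2|E|\ge3|V|-2e$ and $|V|\ge|E|-k+1$ we get $|E|\le 3k+2e-3$. So there are at most $s$ sides.

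Divide each side at its midpoint into two closed halves. Each half is a shortest path, since any other path between two of its points traverses the entire opposite half. List the points of $X$ on one half in order as $c_0,\dots,c_p$. For $0<i<p$, every path from $c_i$ to another point of $X$ meets $c_{i-1}$ or $c_{i+1}$. The list is therefore a chain. So $X$ is covered by at most $2s$ chains, which gives (a).

For (b), we show that each chain has at most six points that are not redundant. Let $2\le i\le p-2$ and $\delta_i=d(c_{i-1},c_{i+1})$. If $c_i$ is not redundant, the chains $(c_{i-2},\dots,c_p)$ and $(c_{i+2},\dots,c_0)$ give
$$\delta_i\ge d(c_{i+1},c_p)\qquad\text{and}\qquad\delta_i\ge d(c_0,c_{i-1}).$$
If this held for indices $i$ and $j$ with $i+2\le j\le p-2$, we would have both $\delta_i>\delta_j$ and $\delta_j>\delta_i$. So it holds for at most two indices. Adding $c_0,c_1,c_{p-1},c_p$ gives six. ∎

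Lemmas 1–3 and Lemma 4(b) with $e=0$ yield the kernel.

**Theorem 1.** *Algorithm 1 computes in polynomial time a metric $d'$ with $r(d')=r(d)$ and $\operatorname{lev}(d')=\operatorname{lev}(d)$. If $r(d)\le k$, where $k\ge1$, then $d'$ has at most $36k$ points. A realization of $d'$ can be turned into one of $d$ in polynomial time without increasing its reticulation number or level, and this turns optimal realizations into optimal realizations.*

## 4. A decomposition for bounded level

A metric of small level can have a large reticulation number. We therefore split it into pieces on which the two parameters agree.

**Definition 3.** A partition $A|B$ of $X$ into nonempty sets is a *cut* if, for all $a,a'\in A$ and $b,b'\in B$,
$$d(a,a')+d(b,b')\ \le\ d(a,b)+d(a',b')\ =\ d(a,b')+d(a',b).\tag{2}$$
We then also call $A$ a *cut set*. The cut is *nontrivial* if $|A|,|B|\ge2$. A set of points is *prime* if it has at least four points and the restriction of $d$ to it has no nontrivial cut.

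Condition (2) is automatic when $a=a'$ or $b=b'$. For four distinct points, trimming changes all three sums by the same amount. Hence trimming does not change the cuts of any subset. A prime set has no two points at distance zero, since they would form a cut set.

A *gate* for $A|B$ is a function $f$ on $X$ such that $d(x,y)\le f(x)+f(y)$ for all $x,y$, with equality when $x\in A$ and $y\in B$. For example, if all paths from $A$ to $B$ in some realization pass through a point $z$, then $d_H(z,\cdot)$ is a gate.

**Lemma 5.** *A partition is a cut if and only if it has a gate. A nontrivial cut and a gate for it can be found in polynomial time, if they exist.*

*Proof.* A gate clearly implies (2). Conversely, the equalities in (2) give a function $f$ with $d(a,b)=f(a)+f(b)$ across the cut. The inequalities say that the minima of $f(x)+f(y)-d(x,y)$ over $A\times A$ and over $B\times B$ have nonnegative sum. Add a constant to $f$ on $A$ and subtract it on $B$ so that the first minimum is zero. Then $f$ is a gate.

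If $|A|\ge 2$, the triangle inequality shows that the first minimum is attained by distinct points $a_0,a_1$. To find a nontrivial cut, try all choices of these two points and of two points $b_0,b_1\in B$. A choice determines
$$f(b_0)=\tfrac12\bigl(d(a_0,b_0)+d(a_1,b_0)-d(a_0,a_1)\bigr),\qquad f(a_0)=d(a_0,b_0)-f(b_0).$$
For every other $x$, the value $f(x)$ must be $d(x,b_0)-f(b_0)$ if $x\in A$, and $d(x,a_0)-f(a_0)$ if $x\in B$. Each condition on a gate involves at most two points. Assigning the points to $A$ and $B$ is therefore an instance of 2-SAT. ∎

Faster methods for finding cuts are known [7]. Given a cut with gate $f$, choose $b\in B$, restrict $d$ to $A+b$ and trim $b$ by $f(b)$. The gate inequalities show that this trimming is allowed. Call the result $d_A$, and define $d_B$ symmetrically.

Identifying the two extra points in realizations of $d_A$ and $d_B$ gives a realization of $d$. We call this *gluing*. The statement on length in the next lemma goes back to [18].

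**Lemma 6.** *For every cut and gate,*
$$r(d)\le r(d_A)+r(d_B),\qquad \operatorname{lev}(d)=\max\{\operatorname{lev}(d_A),\operatorname{lev}(d_B)\},\qquad \operatorname{len}(d)=\operatorname{len}(d_A)+\operatorname{len}(d_B).$$

*Proof.* Gluing gives all three upper bounds. Lemma 1 gives $\operatorname{lev}(d_A)=\operatorname{lev}(A+b)\le\operatorname{lev}(d)$, and likewise for $d_B$.

For the length, let $H$ realize $d$. Let $U_A$ be the set of points $h$ of $H$ with $d_H(a,h)<f(a)$ for some $a\in A$, and define $U_B$ similarly. These sets are disjoint, since $d(a,b)=f(a)+f(b)$.

Take the union of one shortest path for each pair in $A+b$. In this network, contract the ball of radius $f(b)$ around $b$. As in Lemma 1, the result realizes $d_A$. A shortest path between two points of $A$ has at most one point outside $U_A$. The uncontracted part of a shortest path from $A$ to $b$ also lies in $U_A$. So $\operatorname{len}(d_A)$ is at most the length of $U_A$. Adding the same bound for $B$ completes the proof. ∎

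**Lemma 7.** *If $X$ is prime, then $\operatorname{lev}(d)=r(d)$.*

*Proof.* Among the realizations of minimum level, choose $H$ with $r(H)$ smallest. Suppose that two blocks contain cycles. Then $H$ is the union of two connected subgraphs that share only a vertex $z$ and each contain a cycle.

As $X$ is prime, one of these subgraphs has at most one point of $X$ outside $z$. Replace it by a shortest path from $z$ to that point, or by $z$ alone. This lowers $r(H)$ without raising the level, a contradiction. Hence $r(d)\le r(H)=\operatorname{lev}(H)=\operatorname{lev}(d)$. The reverse inequality always holds. ∎

## 5. Exponential-time algorithms

It remains to solve instances with few points. In the linear programs below, edge lengths are nonnegative. Edges of length zero are contracted afterwards.

**Lemma 8.** *If a metric has at most $36k$ points, then a realization with reticulation number at most $k$ can be found, or shown not to exist, in time $2^{O(k^2)}\cdot\mathrm{poly}$.*

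*Proof.* We may assume that all vertices outside $X$ have degree at least three. Counting degrees then bounds the number of edges by $m=3(n+k)=O(k)$. Enumerate the $2^{O(k\log k)}$ connected multigraphs containing $X$ with at most $m$ edges and reticulation number at most $k$. For each $x\in X$, guess a shortest-path tree rooted at $x$. There are $2^{mn}=2^{O(k^2)}$ combinations at most.

Require every path from $x$ to $y$ to have length at least $d(x,y)$, and the path in the tree of $x$ to have length at most $d(x,y)$. These are $2^{O(k)}$ linear inequalities in the edge lengths. A suitable realization exists if and only if one of the systems is feasible. ∎

The next lemma uses the standard argument that bounds the size of an optimal realization (cf. [6, 18]).

**Lemma 9.** *Every metric has an optimal realization, and one can be found in time $2^{O(n^4\log n)}\cdot\mathrm{poly}$.*

*Proof.* In any realization, choose a shortest path for each pair of points. Break ties by giving the $i$th edge a secondary weight $2^i$. Two chosen paths then intersect in a subpath, if at all. Their union is a realization of no greater length.

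Every vertex of degree at least three in the union is an end of one of these intersections. So, after suppressing the degree-two vertices outside $X$, each chosen path has $O(n^2)$ vertices. The graph and the paths are described by $\binom n2$ vertex sequences of this length, which leaves $2^{O(n^4\log n)}$ possibilities.

For each possibility, minimize the total length subject to two requirements. The chosen path from $x$ to $y$ has length $d(x,y)$, and no path from $x$ to $y$ is shorter. This is a linear program with $2^{O(n^4)}$ constraints. Return the best solution found. ∎

> **Algorithm 2: Metrics of bounded level**
>
> 1. While some piece has a nontrivial cut, replace it by the two pieces $d_A$ and $d_B$. The initial piece is $d$.
> 2. Apply Algorithm 1 to each piece. If a piece still has more than $36k$ points, report that $\operatorname{lev}(d)>k$.
> 3. Solve each piece, using Lemma 8 for recognition or Lemma 9 for optimal realization. If Lemma 8 finds no realization, report that $\operatorname{lev}(d)>k$.
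> 4. Undo the reductions and glue the resulting networks.

**Theorem 2.** *Reticulation Realization and Level Realization can be solved in time $2^{O(k^2)}\cdot\mathrm{poly}$, including the construction of a realization when one exists.*

*Proof.* For the reticulation number, combine Theorem 1 with Lemma 8.

For the level, use Algorithm 2. A split preserves the sum of $|Y|-2$ over the pieces $Y$ and produces pieces with at least three points. So there are fewer than $n$ splits. Each at most doubles the common denominator, and Line 1 takes polynomial time by Lemma 5.

Each final piece is prime or has at most three points, in which case it is realized by a tree. By Lemma 7, its level equals its reticulation number. By Lemma 6, $\operatorname{lev}(d)\le k$ if and only if every piece has reticulation number at most $k$. Theorem 1 and Lemma 8 decide this, and gluing gives the required realization. ∎

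**Theorem 3.** *For $k\geq2$, an optimal realization of a metric $d$ with $\operatorname{lev}(d)\le k$ can be found in time $2^{O(k^4\log k)}\cdot\mathrm{poly}$. It has minimum length among all realizations, of any level.*

*Proof.* As above, each piece has at most $36k$ points after Line 2. Lemma 9 realizes it optimally. Line 4 preserves optimality by Theorem 1 and Lemma 6. ∎

Theorem 1 bounds the number of points in the kernel. The distances can be made small as well.

**Corollary 1.** *Reticulation Realization has a kernel with at most $36k$ points and $k^{O(1)}$ bits.*

*Proof.* Apply Algorithm 1, and reject if more than $36k$ points remain. Each system in Lemma 8 has at most $m$ variables, coefficients in $\{0,\pm1\}$ and right-hand sides $0$ or $\pm d(x,y)$. By Farkas' lemma and Cramer's rule, an infeasible system has a certificate with at most $m+1$ nonzero integer multipliers, each at most $m!$. So the answer depends only on the signs of the integer linear forms in $d$ whose coefficient vectors have $\ell_1$-norm at most $M=(m+1)!$.

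Given a rational vector of dimension $N$, the algorithm of Frank and Tardos [10] finds in polynomial time an integer vector that preserves all these signs and has $O(N^3+N^2\log M)$ bits per entry. Apply it to $d$, with $N=O(k^2)$. Positivity and the triangle inequalities are among the preserved conditions. ∎

## 6. An $O(k)$-point condition

We now bound the size of a minimal set whose reticulation number or level exceeds $k$. Theorem 1 does not apply directly, because one extra point can have many skeleton neighbours and create many cycles. The following lemma finds a point that creates at most two.

**Lemma 10.** *Let $d$ be reduced and let $j\ge1$. If $r(X-z)\le j$ for at least half of the points $z$, then $n\le36(j+1)$.*

*Proof.* Let $Z$ be the set of these points, and suppose that $n>36(j+1)$. For each $y\in X$, fix a pair of points that $y$ is between. Since $|Z|\ge n/2$, some $z_0\in Z$ occurs in at most four of these $n$ pairs. So $X-z_0$ has at most four extreme points.

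By Lemma 4(a), at most $12j+20$ points have degree greater than two in the skeleton of $X-z_0$. As $|Z|-1>18j+17\ge12j+20$, some $z\in Z-z_0$ has degree at most two there. Every skeleton edge of $X$ that avoids $z_0$ is a skeleton edge of $X-z_0$. Hence $z$ has at most three neighbours in the skeleton of $X$.

Take a realization of $X-z$ with reticulation number at most $j$. Add $z$ as a new vertex, and join it to each of these neighbours $u$ by an edge of length $d(z,u)$. The triangle inequality rules out shortcuts, so this realizes $d$. Thus $r(d)\le j+2$. Lemma 4(b) now gives $n\le12(3j+3)$, a contradiction. ∎

For the level there is a further obstacle: deleting a point might break one block into many. The next two lemmas control this. The first is modelled on the growth of indecomposable substructures in [8].

**Lemma 11.** *If $X$ and $Y\subsetneq X$ are prime, then there is a prime set $Y'$ with $Y\subsetneq Y'\subseteq X$ and $|Y'\setminus Y|\le4$.*

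*Proof.* Suppose not. Call $S$ *small* if $Y\subseteq S\subseteq X$ and $|S\setminus Y|\le4$. We show by induction on $|S|$ that each small set $S$ has a partition into cut sets $S_y$ of $S$, one for each $y\in Y$, with $y\in S_y$.

For $S=Y$, take singletons. Any other small set has a nontrivial cut $A|B$, and since $Y$ is prime we may assume that $|A\cap Y|\le1$. Choose $a\in A$, in $Y$ if possible. Partition $B+a$ by induction, and add $A$ to the part containing $a$.

The parts remain cut sets. Indeed, a cut of $B+a$ is a cut of $d_B$, so gluing gives a realization of $d_B$ in which one vertex separates its two sets. That vertex still separates them after a realization of $d_A$ is attached at $a$.

In particular, for each $z\notin Y$ there is a point $y\in Y$ such that $\{z,y\}$ is a cut set of $Y+z$. This point is unique. Suppose that $y'$ were a second one, and let $b,b'\in Y\setminus\{y,y'\}$. Then (2) holds for $z,y'\,|\,b,b'$. Since $d(y,\cdot)-d(z,\cdot)$ is constant on $Y-y$, it also holds for $y,y'\,|\,b,b'$. So $\{y,y'\}$ is a cut set of $Y$, which is impossible.

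Let $X_y$ consist of $y$ and all points assigned to $y$ in this way. By uniqueness, $S_y=S\cap X_y$ for every small set $S$. Any four points lie in a small set, so every $X_y$ is a cut set of $X$. One of them has at least two points, and its complement has at least three. This contradicts the primality of $X$. ∎

**Lemma 12.** *Let $Y$ be prime.*

*(a) If $z$ is redundant in the metric on $Y$, then $Y-z$ is prime.*

*(b) If $Y\subseteq S$ and $|S\setminus Y|=w$, then $r(S)\le\operatorname{lev}(S)+\binom{w+1}2$.*

*Proof.* (a) The set $Y-z$ has at least four points. If it had a nontrivial cut, gluing would give a realization in which one vertex separates the two sets. Pass to a lean realization inside it and insert $z$ by Lemma 2. The same vertex then gives a nontrivial cut of $Y$.

(b) We use induction on $w$. If $S$ is prime, apply Lemma 7. Otherwise take a nontrivial cut $A|B$ with $|A\cap Y|\le1$, and choose $a\in A$ so that $Y\subseteq B+a$. Put $u=|A|-1$, so that $1\le u\le w$.

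A complete graph on $u+2$ points shows that $r(d_A)\le\binom{u+1}2$. By Lemma 1 and induction, $r(d_B)=r(B+a)\le\operatorname{lev}(S)+\binom{w-u+1}2$. The two binomial coefficients sum to at most $\binom{w+1}2$, and Lemma 6 finishes the proof. ∎

**Theorem 4.** *Let $d$ be a metric on $X$ and let $k\ge1$.*

*(a) $r(d)\le k$ if and only if $r(Y)\le k$ for all $Y\subseteq X$ with $|Y|\le36(k+1)$.*

*(b) $\operatorname{lev}(d)\le k$ if and only if $\operatorname{lev}(Y)\le k$ for all $Y\subseteq X$ with $|Y|\le72(k+5)$.*

*Proof.* Necessity is Observation 1. For sufficiency, suppose that the parameter exceeds $k$ on $X$ but on no proper subset. We bound $n$.

Perform one trimming pass. By Lemma 1, this changes the parameter of no subset. By minimality, no two points end up at distance zero, and by Lemma 2 no point is redundant. So, by Lemma 3, we may assume that $d$ is reduced. Part (a) now follows from Lemma 10 with $j=k$.

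For (b), we may assume that $n\ge72k$. By Lemmas 1 and 6 and minimality, $X$ is prime. It is not realized by a tree, so the four-point theorem gives a prime subset of size four. Let $Y$ be a maximal prime proper subset of $X$. Lemma 11 gives $|X\setminus Y|\le4$, and Lemma 7 gives $r(Y)=\operatorname{lev}(Y)\le k$.

Apply a trimming pass to the metric on $Y$. The result is still prime, so it is a metric without extreme points. Let $Z$ be its set of redundant points. By Lemma 4(b),
$$|Z|\ \ge\ n-4-12\max\{1,3k-3\}\ \ge\ n-36k\ \ge\ n/2.$$

Let $z\in Z$. By Lemma 12(a), $Y-z$ is prime in the trimmed metric, and hence also in $d$. It omits at most four points of $X-z$, so Lemma 12(b) gives $r(X-z)\le k+10$. Lemma 10 with $j=k+10$ yields $n\le36(k+11)\le72(k+5)$. ∎

One consequence is that a bounded number of outliers can be tolerated.

**Corollary 2.** *In time $O(k)^q\,2^{O(k^2)}\cdot\mathrm{poly}$ one can decide whether deleting at most $q$ points leaves a metric of level at most $k$. The same holds for the reticulation number.*

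*Proof.* If the parameter exceeds $k$, find a minimal violating subset by trying to delete its points one at a time, using Theorem 2. This subset has $O(k)$ points by Theorem 4. Branch on which of them to remove. ∎

## 7. Lower bounds

Let $F$ be a connected simple graph on $X$ with $n\ge2$ and unit edge lengths, and let $d_F$ be its metric. A *cover* is a family $\mathcal Q$ of cliques, each with at least two vertices, that together contain every edge. Let $I(\mathcal Q)$ be the bipartite incidence graph of $X$ and $\mathcal Q$.

**Lemma 13.** *We have $r(d_F)=1-n+\min_{\mathcal Q}\sum_{Q\in\mathcal Q}(|Q|-1)$. If $F$ is 2-connected and $K_4$-free with $n\ge4$, then $\operatorname{lev}(d_F)=r(d_F)$.*

*Proof.* With edges of length $\frac12$, the graph $I(\mathcal Q)$ realizes $d_F$. Its reticulation number is $1-n+\sum_Q(|Q|-1)$.

Conversely, let $H$ be a lean realization. The skeleton of $d_F$ is $F$. For each point $h$ that is the midpoint of some $P_{xy}$, let $Q_h$ be the set of ends of all such paths with midpoint $h$. Its points are pairwise at distance at most one, so these sets form a cover $\mathcal Q$.

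Make the midpoints vertices. For $x\in X$, let $U_x$ be the union of the half-paths starting at $x$, with their last vertices removed. The subgraph $U_x$ is connected and lies at distance less than $\frac12$ from $x$. These subgraphs are therefore disjoint and contain no midpoint. Contracting them shows that $I(\mathcal Q)$ is a minor of $H$, which proves the formula.

For the second statement, suppose that $A|B$ is a nontrivial cut with gate $f$. Let $\alpha$ and $\beta$ be the minima of $f$ on $A$ and $B$, attained on the sets $A_0$ and $B_0$. Then $\alpha+\beta=1$, and the edges from $A$ to $B$ are exactly the pairs in $A_0\times B_0$. By 2-connectivity, there are distinct $a,a'\in A_0$ and distinct $b,b'\in B_0$. Since $d(a,a')+d(b,b')\le2\alpha+2\beta=2$, these four points form a $K_4$. So $X$ is prime, and Lemma 7 applies. ∎

**Theorem 5.** *(a) Neither bound in Theorem 4 can be replaced by a number smaller than $2k+4$.*

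*(b) Unless $\mathsf{P}=\mathsf{NP}$, neither $r(d)$ nor $\operatorname{lev}(d)$ can be computed in polynomial time.*

*Proof.* (a) Let $F$ be the ladder with $k+2$ rungs. By Lemma 13, $r(d_F)=\operatorname{lev}(d_F)=k+1$. For any vertex $x$, removing the rung at $x$ preserves all distances within $X-x$. So every proper subset has reticulation number, and hence level, at most $k$.

(b) It is NP-complete to decide whether the edges of a tripartite graph can be partitioned into triangles [5]. Blocks can be treated separately, so let $F$ be 2-connected and tripartite, with $n\ge4$ vertices and $m$ edges.

A cover with $t$ triangles and $u$ single edges has $3t+u\ge m$ and $\sum_Q(|Q|-1)=2t+u$. This sum is at least $2m/3$, with equality exactly for a partition into triangles. By Lemma 13, such a partition exists if and only if the common value of $r(d_F)$ and $\operatorname{lev}(d_F)$ is $2m/3-n+1$. ∎

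## 8. Discussion and open problems

For every fixed $k$, metrics of level at most $k$ can be recognized and optimally realized in polynomial time, and they are characterized by their restrictions to $\Theta(k)$ points. We have not tried to optimize the constants in Theorem 4. It would be interesting to know the exact values, and in particular whether six points suffice for cactus metrics. We have also not addressed the further question in [13] of which level-$k$ metrics have a unique optimal realization.

Our exponential-time algorithms use plain enumeration and are not intended for practical use. Can the factor $2^{O(k^2)}$ in Theorem 2 be improved to $2^{O(k)}$? The reductions themselves are simple and do not depend on $k$, so they can precede any exact or heuristic method for optimal realization.

Finally, our results concern exact distances. For trees, the best fit in the $\ell_\infty$-norm is NP-hard to find, but can be approximated within a factor of three [9]. There is also an approximate form of the four-point theorem [11]. We do not know whether these positive results extend to level $k$.
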